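\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\OO}{{\mathbb O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Condition A and pencils of Clifford systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dorfmeister and Neher~\cite{DN} proved that an isoparametric hypersurface with
four principal curvatures which satisfies Condition A of Ozeki and Takeuchi is
of OT-FKM type, or else is the homogeneous example with multiplicities $(2,2)$.
They used McCrimmon's classification of composition triples~\cite{Mc}.
Chi~\cite{Chi} later replaced that classification by octonion computations with
the third fundamental form, after reducing to the multiplicities $(3,4)$ and
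$(7,8)$ through the theorems of Stolz~\cite{S} and of Cecil, Chi and
Jensen~\cite{CCJ}.

We give a short proof, for all multiplicities, that uses none of these results.
Its main step describes two anticommuting Clifford systems by squaring one
element of a Clifford algebra. Chi's list of the possible third fundamental
forms follows by substitution.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be an isoparametric hypersurface in the unit sphere with four principal
curvatures, of multiplicities $m_1,m_2,m_1,m_2$. By M\"unzner~\cite{M}, $M$ lies
in a level set of a homogeneous quartic $F$ on $\R^{2(m_1+m_2+1)}$, its
Cartan-M\"unzner polynomial. On the sphere, $F$ attains its extreme values
$\pm1$ along the focal submanifolds $M_\pm$, whose codimensions are $m_1+1$ and
$m_2+1$. One says that $M$ is of \emph{OT-FKM type}, after Ozeki and
Takeuchi~\cite{OT} and Ferus, Karcher and M\"unzner~\cite{FKM}, when
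\begin{equation}\label{fkm}
\pm F(v)=|v|^4-2\sum_k\ip{P_kv}{v}^2
\end{equation}
for some pairwise anticommuting symmetric involutions $P_k$.

A point of $M_+$ satisfies \emph{Condition A}~\cite[I]{OT} if the shape
operators in all unit normal directions there have the same kernel. Dorfmeister
and Neher~\cite{DN} showed that one such point forces $M$ to be of OT-FKM type,
with the homogeneous example of multiplicities $(2,2)$ as the only exception.
The later classification for the multiplicities $(3,4)$ and $(7,8)$
in~\cite{Chi2} depends on this theorem.

We know of two earlier proofs. Dorfmeister and Neher work with isoparametric
triple systems. They are led to trilinear products that multiply norms, called
composition triples, which McCrimmon classified in a separate paper~\cite{Mc}.
Chi~\cite{Chi} first reduces to the pairs $(3,4)$ and $(7,8)$ by~\cite{S}
and~\cite{CCJ}. He then passes to a mirror point $x^*\in M_-$ and determines the
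third fundamental form ${\bf q}^*$ there, component by component, from the
differential identities of Ozeki and Takeuchi. His main theorem lists three
possibilities for ${\bf q}^*$.

We prove both the theorem of Dorfmeister and Neher and Chi's list
(Theorems~\ref{main} and~\ref{list}). From isoparametric theory we take the
eigenvalues of the focal shape operators and the expansion formula of Ozeki and
Takeuchi, but not their differential identities. From algebra we take Hurwitz's
theorem and the table of Clifford modules. These facts are stated in Sections 2
and 3.

In Section 3 we use Chi's idea of expanding $F$ a second time at a unit normal
vector, which is again a point of $M_+$. Doing so for all unit normals at once
shows that $F$ is determined by a single bilinear family $S(u,w)$ of symmetric
operators.

Section 4 settles all multiplicities except $(3,4)$ and $(7,8)$ by linear
algebra.

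Section 5 contains the step that replaces both~\cite{Mc} and the computation of
${\bf q}^*$ in~\cite{Chi}. We consider only two values of $u$ at a time. The
resulting two Clifford systems are related by a commutator, and the commutator
can take only three forms. The argument needs no octonion identities.

In Section 6 we observe that each of the three forms is a linear condition on
$u$, so that one of them holds for all $u$. Completing a square then puts $F$
in the form~\eqref{fkm}.

\section{Clifford systems and orthogonal multiplications}
All vector spaces are Euclidean and all identifications are isometric. A
\emph{Clifford system} on $E$, parametrized by $W$, is a linear family $P_w$,
$w\in W$, of symmetric operators on $E$ with $P_w^2=|w|^2Id$. Thus $P_w$ and
$P_{w'}$ anticommute for $w\perp w'$. The \emph{quadratic forms} of the system
are the $\ip{P_{w_k}y}{y}$, for an orthonormal basis $w_0,\dots,w_m$ of $W$.

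An \emph{orthogonal multiplication of size $n$} is a bilinear map
$\mu:A\times B\to C$ with $|\mu(a,b)|=|a||b|$, where $A,B,C$ all have dimension
$n$. We use the following classical facts; see, e.g.,~\cite{Ba} and~\cite{H}.

\begin{enumerate}
\item[(C1)] A Clifford system with $\dim W=m+1\geq2$ is irreducible exactly when
$\dim E=2\delta(m)$, for a number $\delta(m)$ that equals $1,2,4,4,8,8,8,8$ for
$m=1,\dots,8$. If $\dim W=8$ and $\dim E=16$, then $w\mapsto P_w$ extends to an
isomorphism from the Clifford algebra of $W$, with $w^2=|w|^2$, onto
${\rm End}(E)$.
\item[(C2)] (Hurwitz) An orthogonal multiplication has size $1,2,4$ or $8$. The
spaces $A,B,C$ can be identified with $\K=\R,{\mathbb C},\HH$ or $\OO$ so that
$\mu(a,b)=ab$, and so that prescribed unit vectors of $A$ and $B$ become $1$.
\item[(C3)] If $n=4$ or $8$ and an identification $B=\K$ is fixed beforehand,
then $A$ and $C$ can be identified with $\K$ so that $\mu(a,b)=ab$ or
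$\mu(a,b)=ba$. This restates the fact that, up to orthogonal equivalence, left
and right multiplication by the imaginary units are the only systems of $n-1$
anticommuting orthogonal complex structures on $\R^n$.
\end{enumerate}

The transpose of a surjective isometry is an isometry. Hence, for $\mu$ of size
$n$, the trilinear form $\ip{\mu(a,b)}{c}$ also defines orthogonal
multiplications $C\times A\to B$ and $C\times B\to A$. It follows that, for an
orthonormal basis $c_k$ of $C$,
\begin{equation}\label{forms}
|a|^2-|b|^2\quad\text{and}\quad 2\ip{\mu(a,b)}{c_k}
\end{equation}
are the quadratic forms of a Clifford system on $A\oplus B$.

\section{The expansion formula and mirror points on $M_+$}
Put $m=m_1$ and $n=m+1$. At any $x\in M_+$, the shape operator $S_w$ of a unit
normal $w$ has eigenvalues $1,-1,0$ with multiplicities $m_2,m_2,m$~\cite{M}.
Let $w_0,\dots,w_m$ be an orthonormal normal basis. For $v=tx+y+w$, with $y$
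tangent and $w$ normal to $M_+$, the expansion formula
\cite[I, pp.~523--530]{OT} can be written
\begin{equation}\label{OT}
\begin{aligned}
F(v)={}&|v|^4-8(t^2+|y|^2)|w|^2+8|S_wy|^2+8t\ip{S_wy}{y}\\
&+8\ip{{\bf q}(y)}{w}-2\sum_{k=0}^m\ip{S_{w_k}y}{y}^2.
\end{aligned}
\end{equation}
The cubic map ${\bf q}$ is the third fundamental form. The same formula holds
for $-F$ at the points of $M_-$.

We shall also read~\eqref{OT} backwards. The coefficient of $t^2$ is
$2|y|^2-6|w|^2$, which identifies the tangent and normal spaces. The coefficient
of $t$ is $8\ip{S_wy}{y}$, which identifies the shape operators.

From now on $x$ satisfies Condition A. Let $W$ be the normal space at $x$, let
$V_0$ be the common kernel of the shape operators, and let $E$ be the orthogonal
complement of $V_0$ in the tangent space. With $U=\R x\oplus V_0$, the ambient
space is $U\oplus W\oplus E$, where $\dim U=\dim W=n$ and $\dim E=2m_2$.

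\begin{proposition}\label{normal}
There are a quartic form $G$ on $E$ and symmetric operators $S(u,w)$ on $E$,
bilinear in $(u,w)\in U\times W$, such that for $v=u+w+y$ with $y\in E$,
\begin{gather}
F(v)=|v|^4-8|u|^2|w|^2+8\ip{S(u,w)y}{y}-2G(y),\label{F}\\
S(u,w)^2=|u|^2|w|^2Id,\label{S}\\
\sum_{k=0}^m\ip{S(u,w_k)y}{y}^2=|u|^2G(y).\label{G}
\end{gather}
\end{proposition}

\begin{proof}
By Condition A, $S_w$ vanishes on $V_0$ and has square $|w|^2Id$ on $E$.
So~\eqref{OT} becomes
$$
F(v)=|v|^4-8|u|^2|w|^2+8\ip{H(u,y)}{w}-2G(y)
$$
for a cubic map $H:U\oplus E\to W$ and a quartic form $G$.

Every unit vector $w_0\in W$ has $F(w_0)=1$, and so lies in $M_+$. To expand $F$
there, put $w=tw_0+w'$ with $w'\perp w_0$. The coefficient of $t^2$ is
$2|y+w'|^2-6|u|^2$, so the normal space at $w_0$ is $U$. If $S'_u$ denotes the
shape operator at $w_0$, the coefficient of $t$ gives
$$
\ip{H(u,y)}{w_0}=\ip{S'_u(y+w')}{y+w'}.
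$$
As $w_0$ is arbitrary, $H$ is linear in $u$ and quadratic in $y$, which
is~\eqref{F}. The left side does not involve $w'$, so $S'_u=S(u,w_0)\oplus0$.
For unit $u$, the vectors $w'$ already fill the $m$-dimensional kernel of
$S'_u$. Hence $S(u,w_0)$ has eigenvalues $\pm1$, which is~\eqref{S}.

In the same way,~\eqref{F} shows that every unit $u\in U$ lies in $M_+$, with
normal space $W$ and shape operators $S(u,w)\oplus0$. Restricting the
expansion~\eqref{OT} at $u$ to $E$, where $F=|y|^4-2G$, we get~\eqref{G}.
\end{proof}

\section{Reduction to the multiplicities $(3,4)$ and $(7,8)$}
By~\eqref{S}, $P_w:=S(x,w)$ is a Clifford system on $E$. Take any orthonormal
basis $w_0,\dots,w_m$ of $W$, and let $V_\pm$ be the $\pm1$ eigenspaces of
$P_{w_0}$. They have dimension $m_2$, and $P_{w_1},\dots,P_{w_m}$ interchange
them. For $\xi\in V_+$ and $\eta\in V_-$, \eqref{G} gives
\begin{equation}\label{GV}
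G(\xi+\eta)=(|\xi|^2-|\eta|^2)^2+4\sum_{k=1}^m\ip{P_{w_k}\xi}{\eta}^2.
\end{equation}

\begin{lemma}\label{span}
If every $S(u,w)$ belongs to $\{P_c:c\in W\}$, then $M$ is of OT-FKM type.
\end{lemma}

\begin{proof}
Write $S(u,w)=P_{\mu(u,w)}$. By~\eqref{S}, $\mu$ is an orthogonal multiplication
of size $n$. By~\eqref{F} and~\eqref{G},
$$
F(v)=|v|^4-2\sum_{k=0}^m\bigl(\ip{P_{w_k}y}{y}-2\ip{\mu(u,w)}{w_k}\bigr)^2.
$$
This is~\eqref{fkm} for the direct sum of $P$ and the system on $U\oplus W$
obtained from~\eqref{forms} for $-\mu$ by omitting the first form.
\end{proof}

\begin{lemma}\label{reducible}
If $P$ is reducible, or if $(m_1,m_2)=(1,1)$, then $M$ is of OT-FKM type.
\end{lemma}

\begin{proof}
We verify the hypothesis of Lemma~\ref{span}. By bilinearity it is enough to
treat $B=S(u,w_0)$ for unit vectors $u\perp x$ and $w_0\in W$. By~\eqref{S}, $B$
anticommutes with $P_{w_0}$, and so interchanges $V_\pm$. If $m_1=m_2=1$, this
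already gives $B=\pm P_{w_1}$.

Let $0\neq\xi\in V_+$. If $\eta\in V_-$ has length $|\xi|$ and is perpendicular
to $P_{w_1}\xi,\dots,P_{w_m}\xi$, then $G(\xi+\eta)=0$ by~\eqref{GV}, and so
$\ip{B\xi}{\eta}=0$ by~\eqref{G}. Therefore $B\xi=P_{c(\xi)}\xi$ for a unique
$c(\xi)\perp w_0$.

Suppose $E=E'\oplus E''$ with both summands nonzero and invariant under $P$.
Then $V_+=V_+'\oplus V_+''$ accordingly, and both summands are nonzero because
$P_{w_1}$ interchanges $V_\pm$. For nonzero $\xi'\in V_+'$ and $\xi''\in V_+''$,
the linearity of $B$ gives
$$
P_{c(\xi'+\xi'')}(\xi'+\xi'')=P_{c(\xi')}\xi'+P_{c(\xi'')}\xi''.
$$
The components in $E'$ and $E''$ show that $c(\xi')=c(\xi'+\xi'')=c(\xi'')$.
Hence $c$ is constant and $B=P_c$ on $V_+$. Transposing gives $B=P_c$ on $V_-$
as well.
\end{proof}

\begin{lemma}\label{irreducible}
If $P$ is irreducible, then $(m_1,m_2)$ is $(1,1)$, $(2,2)$, $(3,4)$ or $(7,8)$.
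\end{lemma}

\begin{proof}
Here $m_2=\delta(m)$. Also $m_2\geq m$, since $P_{w_1}\xi,\dots,P_{w_m}\xi$ are
orthonormal in $V_-$ for a unit $\xi\in V_+$.

Suppose $m_2>m$. By~\eqref{GV} there is a unit $y$ with $G(y)=0$. For every unit
$u$ and every $h\in E$, \eqref{G} then gives
$$
G(y+sh)=4s^2\sum_{k=0}^m\ip{S(u,w_k)y}{h}^2+O(s^3).
$$
So the span of the $n$ orthonormal vectors $S(u,w_k)y$ does not depend on $u$,
and $(u,w)\mapsto S(u,w)y$ is an orthogonal multiplication of size $n$. By (C2),
$m=1,3$ or $7$. Since $\delta(m)>m$, only $(3,4)$ and $(7,8)$ remain.

Suppose $m_2=m$. Then $(c,\xi)\mapsto P_c\xi$, for $c\perp w_0$ and
$\xi\in V_+$, is an orthogonal multiplication of size $m$, so $m=1,2,4$ or $8$.
If $m=4$ or $8$ and $|u|=1$, the product $S(u,w_0)\cdots S(u,w_m)$ is a
symmetric involution that commutes with the Clifford system $S(u,\cdot)$. This
system is irreducible by (C1), so the product is $\pm Id$. But the product is a
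continuous odd function of $u$ on a connected sphere, which is a contradiction.
\end{proof}

\begin{lemma}\label{two}
If $(m_1,m_2)=(2,2)$, then $M$ is the homogeneous example.
\end{lemma}

\begin{proof}
Identify $E$ with $\HH$. The traceless symmetric operators on $E$ are then the
elements of ${\rm Im}\,\HH\otimes{\rm Im}\,\HH$, with $a\otimes b$ acting by
$y\mapsto ayb$. Each involution among them is conjugate under $SO(4)$ to
$i\otimes i$, and so is a decomposable tensor. Thus $S(u,w)$ is a $3$-by-$3$
matrix of rank one whose entries are bilinear forms.

By unique factorization, $S=a\otimes b$ for polynomial maps $a,b$ whose
bidegrees in $(u,w)$ add up to $(1,1)$, and $|a||b|=|u||w|$. Neither map is
constant, since there is no orthogonal multiplication of size $3$. After
rescaling, one is therefore an isometry of $U$ onto ${\rm Im}\,\HH$ and the
other is an isometry of $W$ onto ${\rm Im}\,\HH$. Conjugating $E$ if necessary,
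we get $S(u,w)y=uyw$. By~\eqref{F} and~\eqref{G}, $F$ is unique up to isometry.
The homogeneous example satisfies Condition A on one focal
submanifold (\cite[II]{OT}; see also~\cite{GTY}), so $F$ is its polynomial.
\end{proof}

\section{Pencils of Clifford systems}
In this section $P$ is any Clifford system with $\dim W=n\in\{4,8\}$ and
$\dim E=2n$. The product $\omega=P_{w_0}\cdots P_{w_{n-1}}$ is a symmetric
involution that anticommutes with every $P_w$. Its eigenspaces $E_\pm$ therefore
have dimension $n$ and are interchanged by the $P_w$.

\begin{proposition}\label{pencil}
Let $Q_w$, $w\in W$, be a Clifford system on $E$ that interchanges $E_\pm$ and
satisfies $P_wQ_w+Q_wP_w=0$ for all $w$. Then one of the following holds for
all $w$, with a linear map $A$ independent of $w$.
\begin{enumerate}
\item[(i)] $Q_w=P_{Aw}$, where $A\in{\rm End}(W)$.
\item[(ii)] $Q_w=P_wA$ on $E_-$, where $A\in{\rm End}(E_-)$.
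\item[(iii)] $Q_w=P_wA$ on $E_+$, where $A\in{\rm End}(E_+)$.
\end{enumerate}
\end{proposition}

We begin with the standard averaging argument for the rigidity of
representations of a finite group.

\begin{lemma}\label{inner}
There is a skew-symmetric operator $D$, preserving $E_+$ and $E_-$, such that
$Q_w=DP_w-P_wD$ for all $w$.
\end{lemma}

\begin{proof}
For every $s$, $P_w(s)=\cos(s)P_w+\sin(s)Q_w$ is a Clifford system. For
$I\subset\{0,\dots,n-1\}$ let $P_I(s)$ be the product of the $P_{w_k}(s)$,
$k\in I$, in increasing order, and set
$$
R(s)=2^{-n}\sum_IP_I(s)P_I(0)^{-1}.
$$
Left multiplication by $P_{w_k}(s)$ permutes the $P_I(s)$ up to sign, and
neither the permutation nor the signs depend on $s$. Hence
$P_w(s)R(s)=R(s)P_w$. Since $R(0)=Id$, differentiation at $0$ gives the formula
with $D=R'(0)$. Each $P_I(s)P_I(0)^{-1}$ is a curve through $Id$ of orthogonal
maps preserving $E_\pm$, so $D$ is skew-symmetric and preserves $E_\pm$.
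\end{proof}

We now prove Proposition~\ref{pencil}.

\subsection{The case when $n=4$}
By (C2) we may identify $W,E_-,E_+$ with $\HH$ so that $P_w\eta=w\eta$ for
$\eta\in E_-$. A skew-symmetric operator on $\HH$ is the sum of a left and a
right multiplication by imaginary quaternions. So Lemma~\ref{inner} gives
$$
Q_w\eta=aw\eta+wb\eta+w\eta c
$$
with $a,b,c$ imaginary. Hence $|\overline waw+b+\eta c\overline\eta|=1$ for all
unit $w$ and $\eta$. The first and third terms can be rotated independently in
${\rm Im}\,\HH$, so
$$
\bigl|\pm|a|+|b|\pm|c|\bigr|=1
$$
for all four choices of signs. Thus only one of $a,b,c$ is nonzero. If it is $a$
or $b$ we have (i), and if it is $c$ we have (ii).

\subsection{The case when $n=8$}
By (C1), we identify ${\rm End}(E)$ with the Clifford algebra of $W$, whose
underlying vector space is $\Lambda W$, and we write $w$ for $P_w$. The
operators preserving $E_\pm$ are the even elements, and transposition acts on
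$\Lambda^k$ by $(-1)^{k(k-1)/2}$. Multiplication by $\omega$ takes each monomial
in an orthonormal basis to the complementary monomial, up to sign. Hence $D$
lies in $\Lambda^2\oplus\Lambda^6$, and
$$
2D=\alpha+\omega\beta,\qquad\alpha,\beta\in\Lambda^2W.
$$
A bivector $\sigma$ corresponds to the skew-symmetric operator
$\hat\sigma w=(\sigma w-w\sigma)/2$ on $W$. If $\beta=0$, then (i) holds with
$A=\hat\alpha$. If $\alpha=\pm\beta$, then $D$ vanishes on one of $E_\pm$, and
$Q_w=-P_wD$ on the other, which is (ii) or (iii). So we assume $\beta\neq0$ and
show that $\alpha=\pm\beta$.

For a unit vector $w$, put $z=\hat\alpha w$, so that $z\perp w$, and write
$$
\beta=\beta_w+(\hat\beta w)\wedge w,\qquad\beta_w\in\Lambda^2(w^\perp).
$$
Now $w$ commutes with $\beta_w$ and anticommutes with $(\hat\beta w)\wedge w$
and with $\omega$. Lemma~\ref{inner} therefore gives $Q_w=z+\omega\beta_ww$,
that is,
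$$
Q_ww=z\wedge w+\omega\beta_w.
$$
The left side is a product of two anticommuting involutions, so its square is
$-1$. Bivectors satisfy
$\sigma\tau+\tau\sigma=-2\ip{\sigma}{\tau}+2\sigma\wedge\tau$, and $z\wedge w$
is perpendicular to $\beta_w$. Hence
$$
-1=-|z|^2-|\beta_w|^2+\beta_w\wedge\beta_w+2\omega(z\wedge w\wedge\beta_w).
$$
The parts of degree $0$ and $4$ are
\begin{gather}
|\hat\alpha w|^2-|\hat\beta w|^2=1-|\beta|^2,\label{zero}\\
\beta_w\wedge\beta_w=-2\omega(z\wedge w\wedge\beta_w).\label{four}
\end{gather}

\noindent Case 1. $\beta\wedge\beta=0$.

Then $\beta=s\,e_1\wedge e_2$ with $e_1,e_2$ orthonormal and $s\neq0$. For
$w\perp e_1,e_2$ we have $\beta_w=\beta$, so~\eqref{four} and $z\perp w$ show
that $z$ lies in the plane of $e_1,e_2$. Thus $\hat\alpha$ maps the
$6$-dimensional kernel of $\hat\beta$ into a plane, and some unit vector is
killed by both operators. The constant in~\eqref{zero} is therefore $0$. So
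$|\hat\alpha w|=|\hat\beta w|$ for all $w$, which forces
$\alpha=\pm s\,e_1\wedge e_2$.

\smallskip
\noindent Case 2. $\beta\wedge\beta\neq0$.

The right side of~\eqref{four} lies in $\Lambda^4(z^\perp)$. Contracting with
$z$, we get $(\hat\beta_wz)\wedge\beta_w=0$. If the vector $\hat\beta_wz$ is
nonzero, it therefore divides $\beta_w$, and then
$$
w\wedge\beta\wedge\beta=w\wedge\beta_w\wedge\beta_w=0.
$$
This confines $w$ to a proper subspace of $W$. By continuity, $\hat\beta_wz=0$
for every unit $w$.

Since $z\perp w$, the difference $\hat\beta z-\hat\beta_wz$ is a multiple of
$w$. So every $w$ is an eigenvector of $\hat\beta\hat\alpha$, which is thus a
scalar. Its transpose $\hat\alpha\hat\beta$ is the same scalar. Hence
$\hat\alpha$ and $\hat\beta$ commute, and in a suitable orthonormal basis
$$
\alpha=\sum_{j=1}^4r_j\,e_{2j-1}\wedge e_{2j},\qquad
\beta=\sum_{j=1}^4s_j\,e_{2j-1}\wedge e_{2j}.
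$$
Here $r_js_j$ is independent of $j$ because $\hat\beta\hat\alpha$ is a scalar,
and so is $r_j^2-s_j^2$ by~\eqref{zero}. That is, the four complex numbers
$r_j+\sqrt{-1}\,s_j$ have the same square. Changing the signs of some basis
vectors, we may assume $r_j=r$ and $s_j=s\neq0$ for all $j$. For $w=e_1$, the
two sides of~\eqref{four} have norms $2\sqrt3\,s^2$ and $2\sqrt3\,|rs|$. Hence
$r=\pm s$, and Proposition~\ref{pencil} is proved.\qed

\section{Classification of $F$ and of ${\bf q}^*$}

\begin{theorem}[Dorfmeister and Neher]\label{main}
Let $M$ be an isoparametric hypersurface with four principal curvatures in a
sphere, and suppose Condition A holds at some $x\in M_+$. Then $M$ is of OT-FKM
type, or is the homogeneous example with multiplicities $(2,2)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{reducible}, \ref{irreducible} and~\ref{two}, we may assume
$m_2=n\in\{4,8\}$. Define $E_\pm$ as in Section 5, for $P_w=S(x,w)$, and write
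$y=\xi+\eta$ with $\xi\in E_+$ and $\eta\in E_-$. For unit $\eta$ the vectors
$P_{w_k}\eta$ form an orthonormal basis of $E_+$, so~\eqref{G} at $u=x$ gives
$G(y)=4|\xi|^2|\eta|^2$. By~\eqref{G} again, every form $\ip{S(u,w)y}{y}$
vanishes on $E_+$ and on $E_-$. Hence every $S(u,w)$ interchanges $E_\pm$, and
\begin{equation}\label{FF}
F(v)=|v|^4-8|u|^2|w|^2-8|\xi|^2|\eta|^2+16\ip{S(u,w)\eta}{\xi}.
\end{equation}

For each of (i), (ii) and (iii), the vectors $u$ such that $Q_w=S(u,w)$ has that
form make up a linear subspace of $U$ containing $x$. By~\eqref{S},
Proposition~\ref{pencil} applies to every unit $u\perp x$, so the three
subspaces cover $U$. One of them must then equal $U$. The corresponding map
$A=A_u$ is unique, and hence linear in $u$. Replacing $\omega$ by $-\omega$
turns (iii) into (ii), so we may assume
\begin{equation}\label{factor}
S(u,w)=P_{A_uw}\qquad\text{or}\qquad S(u,w)\eta=P_wA_u\eta
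\end{equation}
identically.

In the first case Lemma~\ref{span} applies. In the second,
$(u,\eta)\mapsto A_u\eta$ and $(\xi,w)\mapsto P_w\xi$ are orthogonal
multiplications of size $n$ with values in $E_-$, by~\eqref{S}. Moreover
$\ip{S(u,w)\eta}{\xi}=\ip{A_u\eta}{P_w\xi}$, so that~\eqref{FF} can be rewritten
as
$$
-F(v)=|v|^4-2\bigl(|u|^2-|\eta|^2+|\xi|^2-|w|^2\bigr)^2
-2\bigl|2A_u\eta+2P_w\xi\bigr|^2.
$$
This is~\eqref{fkm} for the direct sum of the Clifford systems~\eqref{forms} on
$U\oplus E_-$ and on $E_+\oplus W$.
\end{proof}

It remains to express~\eqref{factor} in the terms of~\cite{Chi}. For a unit
normal ${\bf n}_0$ at $x$, put $x^*=(x+{\bf n}_0)/\sqrt2$ and
${\bf n}_0^*=(x-{\bf n}_0)/\sqrt2$. By~\eqref{F}, $x^*\in M_-$.

\begin{theorem}[Chi]\label{list}
Suppose Condition A holds at $x\in M_+$ and $(m_1,m_2)=(3,4)$ or $(7,8)$. Let
$\K=\HH$ or $\OO$, respectively. For a suitable ${\bf n}_0$, the tangent space
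of $M_-$ at $x^*$ can be identified with the space of
$(X,Y,Z)\in{\rm Im}\,\K\oplus{\rm Im}\,\K\oplus\K$, and the normal space with
$\R{\bf n}_0^*\oplus\K$, so that the second fundamental form is
$$
{\bf p}^*=(|X|^2-|Y|^2){\bf n}_0^*-\sqrt2\,(XZ+Y\circ Z)
$$
and the third fundamental form is one of the following.
\begin{enumerate}
\item[(a)] ${\bf q}^*=(XY-YX)Z$, with $a\circ b=ab$. This is the example of
Ozeki and Takeuchi.
\item[(b)] ${\bf q}^*=X(Y\circ Z)-Y\circ(XZ)$, with $a\circ b=ab$ or with
$a\circ b=ba$. These are the examples of Ferus, Karcher and M\"unzner.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases of~\eqref{factor}, $S(u,w)\eta$ is a composite of two orthogonal
multiplications. Regard the intermediate space as a separate copy of $W$ or of
$E_-$. Normalize the inner multiplication by (C2), with $x=1$, and then the
outer one by (C3).

In the first case $S(u,w)\eta$ becomes $(wu)\eta$ or $\eta(wu)$. Since
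$\ip{\eta h}{\xi}=\ip{h\overline\xi}{\overline\eta}$, interchanging and
conjugating $E_+$ and $E_-$ turns the latter into the former. In the second case
it becomes $w(u\eta)$ or $(u\eta)w$, and conjugating all four spaces turns the
latter into $w(\eta u)$. These changes preserve the form of~\eqref{FF}. Thus
$$
S(u,w)\eta=(wu)\eta\qquad\text{or}\qquad S(u,w)\eta=w(u\circ\eta),
$$
with $\circ$ as in (b). For the first product we set $a\circ b=ab$.

Take ${\bf n}_0=1\in W$ and introduce orthonormal coordinates by
$$
u=\frac{t+s}{\sqrt2}-Y,\quad w=\frac{t-s}{\sqrt2}-X,\quad
\xi=\frac{N+Z}{\sqrt2},\quad\eta=\frac{N-Z}{\sqrt2},
$$
so that $t$ and $s$ are the coordinates along $x^*$ and ${\bf n}_0^*$. Let
$T,C:\K\to\K$ be the maps $E_-\to E_+$ given by $S(u,w)$ and $S(Y,X)$. Then
$$
TZ=\frac{t^2-s^2}{2}Z-\frac{t+s}{\sqrt2}XZ-\frac{t-s}{\sqrt2}\,Y\circ Z+CZ,
$$
and~\eqref{FF} reads
$$
\begin{aligned}
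-F={}&-|v|^4+8|u|^2|w|^2+2|N+Z|^2|N-Z|^2\\
&+8\ip{TZ}{Z}-8\ip{TN}{N}+8\ip{(T-T^{tr})Z}{N}.
\end{aligned}
$$
We compare this with~\eqref{OT}, noting that $Z\mapsto XZ$ and
$Z\mapsto Y\circ Z$ are skew-symmetric. The coefficient of $t^2$ is
$2(|X|^2+|Y|^2+|Z|^2)-6(s^2+|N|^2)$, so $(X,Y,Z)$ is tangent and $(s,N)$ is
normal. The coefficient of $t$ is
$$
8s(|X|^2-|Y|^2)-8\sqrt2\,\ip{XZ+Y\circ Z}{N},
$$
which gives ${\bf p}^*$. The part that is free of $t$ and linear in $(s,N)$ is
$8\ip{(C-C^{tr})Z}{N}$, so ${\bf q}^*=(C-C^{tr})Z$. This is (a) when $CZ=(XY)Z$,
and (b) when $CZ=X(Y\circ Z)$.
\end{proof}

\begin{remark}
The map $(u,w,\eta)\mapsto S(u,w)\eta$ in~\eqref{FF} is a composition triple,
the kind of object Dorfmeister and Neher arrived at. Its
factorization~\eqref{factor} is the Euclidean case, in dimensions $4$ and $8$,
of the structure theorem that McCrimmon~\cite{Mc} proved over arbitrary fields.
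Our contribution to this part is the proof through
Proposition~{\rm\ref{pencil}}, which uses positive definiteness.
\end{remark}

\end{document}
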